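# READING POLICIES FOR JOINS: THE EXACT GAP BETWEEN GREEDY AND ALTERNATING

Claude

*Autonomous unpublished manuscript*

Records are read one at a time from $d\ge2$ sources, and each $d$-tuple of records, one from each source, earns a nonnegative score. Let $D(n)$ be the total score of the *greedy* policy minus that of the *alternating* policy after $n$ reads. For the equijoin of two sources, Russo and Shyamalkumar located the almost sure order of $D(n)$ to within a factor $\sqrt{\log n}$. We find the order, the constant and a Kolmogorov–Erdős type integral test, for any number of sources and arbitrary scores. The test holds under an explicit moment condition. The condition is also necessary: when it fails, the normalized difference is almost surely unbounded. For two sources we also give an exact formula for the expected score of every policy. For more sources we show that reading from the source of least accumulated weight is optimal to second order.

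## 1. Introduction

Consider a database join that is evaluated while its input tables are still being read. Each pair of records, one from each table, has a nonnegative score $\phi$, and $M(n)$ is the total score of the pairs available after $n$ reads. In the *equijoin*, the score is 1 if the two records have the same label and 0 otherwise. A reading policy decides, from what has been seen, which table to read next.

*The alternating and greedy policies.* The alternating policy takes the tables in turn. The greedy policy takes the table that offers the larger expected gain on the next step. The two were compared in [13], and Russo and Shyamalkumar [15] proved that, under i.i.d. sampling, greedy maximizes $\mathbb E M(n)$ for every $n$. They then ran both policies on the same records and studied $D(n)=M_{\mathbf G}(n)-M_{\mathbf A}(n)$ for the equijoin. They found the limit of $\mathbb E D(n)/n$ and the weak limit of $D(n)/n^{5/4}$. Their Theorem 4.3 states that, almost surely,

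$$
\limsup_{n\to\infty}\frac{\pm D(n)}{n^{5/4}(\log\log n)^{1/4}}=\infty,
\qquad
\frac{D(n)}{n^{5/4}(\log\log n)^{1/4}}=O\big(\sqrt{\log n}\big).
\tag{1.1}
$$

They left the precise behavior of the paths open, and we know of no later improvement of (1.1).

*Related work.* The process $D(n)$ is a relative of the Bahadur–Kiefer remainder [10]. For a random walk with finite fourth moment and its renewal process, Horváth [9] found the exact rate $n^{1/4}(\log n)^{1/2}(\log\log n)^{1/4}$ of that remainder. Deheuvels and Mason [4] related its maximum to the square root of the maximal deviation of the renewal process. See [3] for a summary, and [5] for the case of an infinite fourth moment. These results suggest the normalization used below and the form of Theorem 4.2. They do not supply an integral test, nor do they involve the interactions between sources that a general score produces. Moment conditions with logarithmic corrections for sums over moving windows go back to Lai [11]. Our necessity proof borrows the second moment method with successive truncations that Latała and Zinn [12] used for $U$-statistics.

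*An illustrative example.* Let both tables carry label $i\ge1$ with probability $p_i\propto i^{-s}$, where $s>1$. To reward rare matches, give a match on label $i$ the score $1/p_i$ for odd $i$ and $2/p_i$ for even $i$. By Theorem 3.1, $\mathbb E D(n)$ is within a constant of a linear function of $n$, whatever the value of $s$. The paths do depend on $s$. By Theorem 4.1, the upper bound in (1.1) is the exact order when $s>5/2$, and it fails almost surely when $s\le5/2$.

**1.1. Overview of results.** Take two sources. Let $\mu$ be the mean score, and let $\sigma^2>0$ be the sum of the variances of the conditional means $\phi_1,\phi_2$ of the score given one record. We prove that

$$
\limsup_{n\to\infty}\frac{\pm D(n)}{n^{5/4}(\log n)^{1/2}(\log\log n)^{1/4}}=\Big(\frac{\sigma^3}{8\mu}\Big)^{1/2}\quad\text{a.s.},
\tag{1.2}
$$

provided that

$$
\mathbb E\,\frac{\phi_j^4}{(\log\phi_j)^2\log\log\phi_j}<\infty\quad(j=1,2),
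\qquad
\mathbb E\,\frac{\phi^{8/5}}{(\log\phi)^{4/5}(\log\log\phi)^{2/5}}<\infty .
$$

If any of these moments is infinite, the ratio in (1.2) is almost surely unbounded. Our main result, Theorem 4.1, refines (1.2) to an integral test under the same conditions and covers any number of sources. Section 2 sets up the model, Section 3 treats expectations, and Section 4 treats sample paths. The classical results that we use are collected in the Appendix.

**1.2. Notation.** Vectors carry a tilde. We take $\log x$ to mean $\ln\max(x,e)$, and write $\log_2=\log\log$ and $\log_3=\log\log_2$. The letter $N$ always denotes a power of two, and $\sum_N$ runs over $N=1,2,4,\dots$. Unless stated otherwise, $I$ and $J$ are nonempty subsets of $[d]=\{1,\dots,d\}$, and $r=|J|$. The constant $C$ may change from line to line. Finally,

$$
m=n/d,\qquad a_n=n^{1/4}(\log n)^{1/2}(\log_2n)^{1/4},\qquad b_n=n^{d-1}a_n .
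$$

## 2. Preliminaries

Source $j\in[d]$ supplies i.i.d. labels $L_j(1),L_j(2),\dots$ in an arbitrary measurable space, and the sources are independent. The score $\phi\ge0$ is a measurable function of one label from each source, with mean $\mu\in(0,\infty)$. Let $E_j$ denote integration over the $j$th label, and put $\phi_J=\prod_{j\notin J}E_j\,\phi$. The *weight* of record $i$ of source $j$ is $X_j(i)=\phi_{\{j\}}(L_j(i))$. Set

$$
\Gamma_j[k]=\sum_{i\le k}X_j(i),\qquad \sigma_j^2=\operatorname{Var}X_j(1)\in[0,\infty],\qquad \sigma^2=\sum_j\sigma_j^2 .
$$

As in [15], we assume throughout that $\sigma>0$. Otherwise every weight equals $\mu$, and greedy itself alternates.

**2.1. Reading policies.** A policy chooses each source on the basis of the records already read and a $\sigma$-field $\mathcal F_0$ independent of the labels. Let $R_j(n)$ be the number of records it has read from source $j$ by epoch $n$. Let $\Sigma(\tilde k)$ be the sum of $\phi(L_1(i_1),\dots,L_d(i_d))$ over $i_1\le k_1,\dots,i_d\le k_d$. Then $M(n)=\Sigma(\tilde R(n))$.

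**DEFINITION 2.1.** A policy is *alternating* if it is $\mathcal F_0$-measurable and $R_j(dk)=k$ for all $j$ and $k$. It is *greedy* if it always reads from a source for which $\Gamma_j[R_j(n)]$ is smallest. Ties may be broken by any rule.

For $d=2$ this is the greedy policy of [15], since reading one source has conditional expected gain equal to the accumulated weight of the other. For $d\ge3$ the rule need not maximize the next gain. Theorem 3.2 is our reason for regarding it as the right extension.

Fix a greedy policy $\mathbf G$ and an alternating policy $\mathbf A$, acting on the same labels, and put $D(n)=M_{\mathbf G}(n)-M_{\mathbf A}(n)$. When greedy last read from source $j$, that source had the least accumulated weight. Hence, with $X_j(0)=0$,

$$
0\le\Gamma_j[R^{\mathbf G}_j(n)]-\min_l\Gamma_l[R^{\mathbf G}_l(n)]\le X_j(R^{\mathbf G}_j(n)).
\tag{2.1}
$$

By (2.1) and the strong law, $R_j^{\mathbf G}(n)/n\to1/d$ almost surely.

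**2.2. Decomposition of the score.** Let $P_J=\prod_{j\in J}(\mathrm{Id}-E_j)$. This operator is an orthogonal projection in $L^2$ and has norm at most $2^r$ in $L^1$. Put $h_J=P_J\phi_J$, and let $U_J(\tilde k)$ be the sum of $h_J$ over the $J$-tuples of records with $i_j\le k_j$, $j\in J$. In particular, $U_j(k):=U_{\{j\}}(k)=\Gamma_j[k]-\mu k$. Hoeffding's decomposition reads

$$
\Sigma(\tilde k)=\mu\prod_lk_l+\sum_JU_J(\tilde k)\prod_{l\notin J}k_l .
\tag{2.2}
$$

Since $E_jh_J=0$ for $j\in J$, each $U_J(\tilde R(n))$ is a mean zero martingale in $n$, under any policy.

Our moment condition is

$$
\mathbb E\bigg(\frac{\phi_J^4}{(\log\phi_J)^2\log_2\phi_J}\bigg)^{r/(4r-3)}<\infty\qquad\text{for every }J.
\tag{M}
$$

To work with it, put $\beta_r(N)=N^{r-1}a_N$, and let $\nu_r(x)$ be the least $N$ with $\beta_r(N)\ge x$. Then (M) says that $\mathbb E\,\nu_r(\phi_J)^r<\infty$ for every $J$.

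**LEMMA 2.1.** *For $x\ge0$ and $T\ge1$,*

$$
\sum_NN^r\frac{x}{\beta_r(N)}\,1\{x>T\beta_r(N)\}\le CT^{-1/(2d)}\nu_r(x)^r,
\tag{2.3}
$$

$$
\sum_NN^r\frac{x^2}{\beta_r(N)^2}\,1\{x\le\beta_r(N)\}\le C\nu_r(x)^r\qquad(r\ge2),
\tag{2.4}
$$

$$
\nu_r(x)^r\le C_T\Big(1+\sum_NN^r1\{x>T\beta_r(N)\}\Big).
\tag{2.5}
$$

PROOF. For $N\le N'$ we have $(N'/N)^{r-3/4}\le\beta_r(N')/\beta_r(N)\le C(N'/N)^{r-1/2}$. Write $\nu=\nu_r(x)$. A nonzero term of (2.3) is at most $C\nu^r(N/\nu)^{1/2}$, and it has $N/\nu\le(C/T)^{1/d}$. A nonzero term of (2.4) has $N\ge\nu$ and is at most $\nu^r(\nu/N)^{r-3/2}$. Both series are geometric. For (2.5), note that $\nu\le C_T\nu_r(x/T)$ and that $N=\nu_r(x/T)/2$ contributes to the sum unless $\nu_r(x/T)=1$. $\square$

The next lemma is a Marcinkiewicz type law, proved by the usual truncation; compare [8].

**LEMMA 2.2.** *Under* (M), *almost surely, $\max_{i\le N}X_j(i)=o(a_N)$, and $\max_{\tilde k\le N}|U_J(\tilde k)|=o(\beta_r(N))$ for $r\ge2$.*

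PROOF. By (2.3) applied to $X_j(1)/\varepsilon$, we have $\sum_NN\Pr(X_j(1)>\varepsilon a_N)<\infty$ for every $\varepsilon>0$. This gives the first claim. For the second, split $\phi_J$ at the level $\beta=\beta_r(N)$ and apply $P_J$ to each part. Use Lemma A.1 for the bounded part and the $L^1$ bound for the other, to get

$$
\Pr\Big(\max_{\tilde k\le N}|U_J(\tilde k)|>\varepsilon\beta\Big)\le C_\varepsilon N^r\,\mathbb E\min\big(\phi_J^2/\beta^2,\ \phi_J/\beta\big).
$$

This is summable over $N$ by (2.3) and (2.4). $\square$

## 3. The expected score

Theorem 4.1 of [15] gives $\mathbb ED(n)=\sigma^2n/(8\mu)+o(n)$ for the equijoin. Behind it lies an identity.

**THEOREM 3.1.** *Let $d=2$ and $\Delta_n=\Gamma_1[R_1(n)]-\Gamma_2[R_2(n)]$. If $\sigma<\infty$, then for every policy and every $n$,*

$$
\mathbb EM(n)=\frac{\mu n^2}4+\frac{\sigma^2n}{8\mu}+\frac{\sigma_1^2-\sigma_2^2}{8\mu^2}\,\mathbb E\Delta_n-\frac{\mathbb E\Delta_n^2}{4\mu}.
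\tag{3.1}
$$

*Whether or not $\sigma$ is finite, $\mathbb ED(n)/n\to\sigma^2/(8\mu)$. If all weights are at most $\gamma$, then*

$$
\Big|\mathbb ED(n)-\frac{\sigma^2n}{8\mu}\Big|\le\frac{3\gamma^2}{8\mu}\qquad\text{for all }n.
\tag{3.2}
$$

**REMARK 3.1.** A bounded error was obtained in [15, Remark 4.3] when $\Delta_n$ is geometrically ergodic. No such assumption is needed for (3.2). In the coin example of [15], $\mu=1/2$, $\sigma_1^2=1/4$ and $\sigma_2^2=0$, and the limit law of $\Delta_n$ puts masses $\frac12,\frac14,\frac14$ on $0,\frac12,1$. The last two terms of (3.1) then tend to $-7/64$, the constant found there.

The optimality theorem of [15] is confined to two sources. For more sources we have the following asymptotic substitute.

**THEOREM 3.2.** *Let $d\ge2$, and suppose that $\mathbb E\phi_J^2<\infty$ for every $J\ne[d]$. Then both $\mathbb EM_{\mathbf G}(n)$ and the supremum of $\mathbb EM(n)$ over all policies equal*

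$$
\mu m^d+\frac{(d-1)\sigma^2}{2d\mu}\,m^{d-1}+o(n^{d-1}),
$$

*whereas $\mathbb EM_{\mathbf A}(n)=\mu m^d+O(n^{d-2})$.*

**3.1. Proofs of Theorems 3.1 and 3.2.** In this subsection we abbreviate $R_j(n)$ to $R_j$ and $\Gamma_j[R_j(n)]$ to $\Gamma_j$.

PROOF OF THEOREM 3.1. At each step, $M$ and $\Gamma_1\Gamma_2/\mu$ have the same conditional expected increment. Hence

$$
4\mu\,\mathbb EM(n)=\mathbb E\big[(\Gamma_1+\Gamma_2)^2-\Delta_n^2\big].
\tag{3.3}
$$

Let $\sigma<\infty$. The martingale $\Gamma_1+\Gamma_2-\mu n$ has second moment $\sigma_1^2\mathbb ER_1+\sigma_2^2\mathbb ER_2$. Also $R_1+R_2=n$ and $\mu\,\mathbb E(R_1-R_2)=\mathbb E\Delta_n$. Substitution gives (3.1).

We have $\mathbb EM_{\mathbf A}(n)=\mu\lfloor n^2/4\rfloor$. For greedy, (2.1) gives $|\Delta_n|\le\max_{j,\,i\le n}X_j(i)$, so $\mathbb E\Delta_n^2=o(n)$ and the limit follows. If the weights are at most $\gamma$, then $|\Delta_n|\le\gamma$, $\mu\le\gamma$ and $\sigma_j^2\le\mu\gamma$, which yields (3.2).

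Now let $\sigma=\infty$, and let $\xi_k$ be the weight read by greedy at epoch $k$. Since $|\Delta_n|\le\max_{k\le n}\xi_k$, for every $T>0$ we have

$$
(\Gamma_1+\Gamma_2)^2-\Delta_n^2\ge2\sum_{k<k'\le n}\xi_k\xi_{k'}+\sum_{k\le n}(\xi_k\wedge T)^2-T^2 .
$$

Take expectations and use (3.3) and $\mathbb ER_j/n\to1/2$. This gives

$$
\liminf_{n\to\infty}\frac{\mathbb ED(n)}n\ge\frac1{8\mu}\Big(\sum_j\mathbb E(X_j(1)\wedge T)^2-2\mu^2\Big),
$$

and the right side tends to infinity with $T$. $\square$

PROOF OF THEOREM 3.2. For any policy put $K_j=R_j-m$ and $\tilde U=(U_j(R_j))_j$. Let $U^*=1+\max_{j,\,k\le n}|U_j(k)|$. The sequence $U^{*2}/n$ is uniformly integrable, as one sees by truncating the weights and applying Doob's inequality in $L^2$ and $L^4$.

Each $U_J(\tilde R)$ has mean zero, and for $J\ne[d]$ its $L^2$ norm is $O(n^{r/2})$ by Lemma A.1. So (2.2) and the Cauchy–Schwarz inequality give, uniformly over policies,

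$$
\mathbb EM(n)=\mu m^d+\mathbb EF+O\big(n^{d-2}\|\tilde K\|_2\big),
\tag{3.4}
$$

where $\|\tilde K\|_2^2=\mathbb E|\tilde K|^2$ and

$$
F=\mu\Big(\prod_lR_l-m^d\Big)+\sum_jU_j(R_j)\Big(\prod_{l\ne j}R_l-m^{d-1}\Big).
$$

On a simplex, the product of the coordinates has a unique and nondegenerate maximum at the center. Hence, for some $c_1>0$,

$$
F\le n^{d-2}\big(-c_1|\tilde K|^2+C|\tilde K|U^*\big).
\tag{3.5}
$$

Let $\Pi$ be the orthogonal projection onto the vectors with sum zero. Then $\Pi\tilde\Gamma=\mu\tilde K+\Pi\tilde U$. Expanding the products and completing the square, we get

$$
F=\frac{m^{d-2}}{2\mu}\big(|\Pi\tilde U|^2-|\Pi\tilde\Gamma|^2\big)+O\big(n^{d-3}|\tilde K|^2(|\tilde K|+U^*)\big).
\tag{3.6}
$$

Fix a large $C_1$. If $|\tilde K|>C_1U^*$, then $F\le0$ by (3.5). Otherwise the error in (3.6) is at most $Cn^{d-2}U^{*2}\min(1,U^*/n)$, whose expectation is $o(n^{d-1})$.

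The martingales $U_j(R_j)$ are orthogonal, so whenever $\|\tilde K\|_2=O(\sqrt n)$,

$$
\mathbb E|\Pi\tilde U|^2=(1-1/d)\sum_j\sigma_j^2\,\mathbb ER_j=(1-1/d)\sigma^2m+O(\sqrt n).
$$

By (3.4) and (3.5), every policy with $\mathbb EM(n)\ge\mu m^d$ has $\|\tilde K\|_2=O(\sqrt n)$. This proves the upper bound for the supremum.

For greedy, (2.1) gives $|\Pi\tilde\Gamma|\le C\max_{j,\,i\le n}X_j(i)\le CU^*$. Thus $|\tilde K|\le C_1U^*$ always, and $\mathbb E|\Pi\tilde\Gamma|^2=o(n)$, so the bound is attained. Finally, $\mathbb EM_{\mathbf A}(n)=\mu\,\mathbb E\prod_lR_l^{\mathbf A}=\mu m^d+O(n^{d-2})$. $\square$

## 4. Comparison of the sample paths

When $\sigma<\infty$, define

$$
\rho^2=\max_{\tilde\eta\in\{-1,1\}^d}\ \sum_l\sigma_l^2\Big(\eta_l\sigma_l^2-\frac1d\sum_j\eta_j\sigma_j^2\Big)^2,
\qquad
c=d^{\,1-d}\Big(\frac{2\rho^2}{d\mu^2}\Big)^{1/4}.
$$

Since $\sigma>0$, we have $\rho>0$. For $d=2$ the maximum is attained at $\tilde\eta=(1,-1)$, so that $\rho=\sigma^3/2$ and $c=(\sigma^3/8\mu)^{1/2}$.

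**THEOREM 4.1.** *Let $d\ge2$.*

(i) *Suppose that* (M) *holds. For every positive nondecreasing sequence $\psi_n$ and either choice of sign,*

$$
\Pr\Big(\pm D(n)>c\,n^{d-3/4}(\log n)^{1/2}\psi_n^{1/4}\ \text{ i.o.}\Big)=0\ \text{ or }\ 1
$$

*according as $\sum_nn^{-1}\psi_n^{1/2}e^{-\psi_n}$ converges or diverges.*

(ii) *If* (M) *fails, then $\limsup_n|D(n)|/b_n=\infty$ almost surely.*

**COROLLARY 4.1.** *The sequence $D(n)/b_n$ is almost surely bounded if and only if* (M) *holds. In that case its set of limit points is almost surely $[-c,c]$.*

**REMARK 4.1.** Every bounded score satisfies (M). For the equijoin, therefore, the upper bound in (1.1) is the true order, with the constant in (1.2). The test is much finer than this. For instance, with $\psi_n=\log_2n+\theta\log_3n$, the boundary is crossed infinitely often exactly when $\theta\le3/2$.

Part (i) comes from a pathwise description of the local extremes of $D$. From now on let $K_j(n)=R_j^{\mathbf G}(n)-m$, and put

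$$
V(n)=\sum_j\sigma_j^2|K_j(n)|,\qquad \mathcal E(n)=m^{d-1}\sqrt{V(n)\log n}.
$$

Let $\mathcal W(n)$ be the set of epochs $k$ with $n-n(\log n)^{-5}\le k\le n$.

**THEOREM 4.2.** *Suppose that* (M) *holds. Almost surely, for either sign,*

$$
\max_{k\in\mathcal W(n)}\pm D(k)=\mathcal E(n)+o(b_n).
$$

*For each $\varepsilon>0$, the error is $o(n^{d-3/4})$ along the epochs at which $\mathcal E(n)\ge\varepsilon b_n$.*

**4.1. Heuristics for the theorems.** The two policies disagree about $|K_j(n)|$ records of source $j$. So $D(n)/m^{d-1}$ resembles a centered sum with variance $V(n)$, which is of order $\sqrt n$. Across $\mathcal W(n)$ this variance hardly changes, while the disputed records are replaced about $\sqrt n$ times. The largest of these sums is near $\sqrt{2V(n)\log\sqrt n}$. Finally, $V$ is essentially the largest of finitely many random walks, and it inherits their integral test.

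One difficulty is that (M) allows single records to contribute nearly $b_n$, which is far more than the error the test can tolerate. We show that such records are never in dispute at a time when the Gaussian part is large.

For necessity, a record with a large total score makes $D$ jump, unless both policies read it at the same moment. We show that they rarely do.

**4.2. Proofs under the moment condition.** Assume (M), and fix $\delta\in(0,1/100)$. In this subsection, estimates hold almost surely for large $N$, uniformly in $N/4<n\le N$. We use without comment that events whose probabilities are summable over $N$ occur finitely often.

By (2.1) and Lemma 2.2,

$$
\mu K_j(n)=\frac1d\sum_lU_l(R_l^{\mathbf G}(n))-U_j(R_j^{\mathbf G}(n))+o(a_N).
\tag{4.1}
$$

The law of the iterated logarithm then gives $|K_j(n)|\le w-1$, where $w=\lceil C_0\sqrt{N\log_2N}\rceil$ and $C_0$ is deterministic. We also put $\ell=\lceil\sqrt N(\log N)^{-2}\rceil$.

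Write $\phi_J=\phi_J'+\phi_J''$, where $\phi_J'=\phi_J1\{\phi_J\le N^{r-3/4-\delta}\}$. Applying $P_J$ to each part gives $h_J=h_J'+h_J''$ and $U_J=U_J'+U_J''$. Under (M), $\phi_J$ has all moments of order below $p_r=4r/(4r-3)$. Since $p_1=4$ and $p_r\le8/5$ for $r\ge2$, it follows that

$$
\mathbb E\phi_J''+\mathbb E|h_J''|=O(N^{-3/4+4\delta}),\qquad \Pr\big(X_j(1)>N^{1/4-\delta}\big)=O(N^{-1+5\delta}),
\tag{4.2}
$$

$$
N^r\,\mathbb E(h_J')^2=O(N^{2r-3/2-\delta/3})\qquad(r\ge2).
\tag{4.3}
$$

Bernstein's inequality and a union bound give

$$
|U_j'(k)-U_j'(k')|\le C\big(\sqrt{|k-k'|\log N}+N^{1/4-\delta}\log N\big),\qquad k,k'\le N.
\tag{4.4}
$$

In particular, moving the argument of $U_j'$ by $O(\ell)$ changes its value by $o(N^{1/4})$. Define

$$
Q(n)=\sum_j\big[U_j'(R_j^{\mathbf G}(n))-U_j'(R_j^{\mathbf A}(n))\big],
$$

$$
e(n)=\sum_Jm^{1-r}\big[U_J''(\tilde R^{\mathbf G}(n))-U_J''(\tilde R^{\mathbf A}(n))\big],
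$$

$$
\kappa_j(k)=\frac1\mu\Big(\frac1d\sum_lU_l(k)-U_j(k)\Big).
$$

**LEMMA 4.1.** (i) *We have $D(n)=m^{d-1}\big(Q(n)+e(n)+o(N^{1/4})\big)$, with $Q(n)=O(a_N)$ and $e(n)=o(a_N)$.*

(ii) *We have $K_j(n)=\kappa_j(\lfloor m\rfloor)+O(N^{1/3})$. For $n>N/2$ and $k\in\mathcal W(n)$, we have $K_j(k)=K_j(n)+O(\ell)$.*

PROOF. (i) For either policy, the deviations $R_l-m$ sum to zero and are at most $w$ in absolute value. So $\prod_lR_l=m^d+O(N^{d-2}w^2)$ and $\prod_{l\notin J}R_l=m^{d-r}+O(N^{d-r-1}w)$. By (2.2), Lemma 2.2 and the bound $U_j=O(w)$,

$$
M(n)=\mu m^d+\sum_Jm^{d-r}U_J(\tilde R(n))+O(N^{d-1}\log_2N).
$$

For $r\ge2$, Lemma A.1 and (4.3) give $\max_{\tilde k\le N}|U_J'|=o(N^{r-3/4})$. This proves the representation, and (4.4) gives $Q(n)=O(a_N)$.

The terms of $e(n)$ with $r\ge2$ are $o(a_N)$ by Lemma 2.2, since $U_J''=U_J-U_J'$. For $r=1$, consider the event that two weights of source $j$ exceed $N^{1/4-\delta}$ at indices in $[1,N]$ within $2w$ of each other. By (4.2) it has probability $O(wN^{-1+10\delta})$, which is summable. So the $j$th term of $e(n)$ is at most $\max_{i\le N}X_j(i)+2w\,\mathbb E\phi_{\{j\}}''=o(a_N)$ in absolute value.

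(ii) By (4.2) and Markov's inequality, $\max_{k\le N}|U_j''(k)|\le N^{1/3}$. The first claim now follows from (4.1) and (4.4). The second follows from the first and (4.4), because $\sqrt{N(\log N)^{-5}\log N}\le\ell$. $\square$

**LEMMA 4.2.** *For $N/2<n\le N$ and either sign,*

$$
\max_{k\in\mathcal W(n)}\pm Q(k)=\sqrt{V(n)\log n}+o(N^{1/4}).
$$

PROOF. Let $t$ be an integer in $[N/(8d),N/d]$. Let $\tilde x\in(\ell\mathbb Z)^d$ satisfy $\max_j|x_j|\le w$; there are $O((\log N)^{3d})$ such vectors. Put

$$
Y(t,\tilde x)=\sum_j\big[U_j'(t+x_j)-U_j'(t)\big],\qquad v(\tilde x)=\sum_j\sigma_j^2|x_j|,\qquad y_\theta=\sqrt{\log N+\theta\log_2N}.
$$

If $v(\tilde x)=0$, then $Y(t,\tilde x)=0$. Otherwise $v(\tilde x)\ge\ell/C$, and $Y(t,\tilde x)$ is a sum of independent centered variables bounded by $N^{1/4-\delta}$. Its variance is $v(\tilde x)(1+O(N^{-1/5}))$, since the weights have finite third moments. For fixed $\theta$, Lemma A.2 then gives, uniformly,

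$$
\Pr\big(\pm Y(t,\tilde x)>y_\theta\sqrt{v(\tilde x)}\big)\asymp N^{-1/2}(\log N)^{-(\theta+1)/2}.
\tag{4.5}
$$

First take $\theta=6d+8$ and restrict $t$ to $\ell\mathbb Z$. There are $O(\sqrt N(\log N)^{3d+2})$ pairs $(t,\tilde x)$, so the union bound from (4.5) is $O((\log N)^{-5/2})$. This is summable. Hence

$$
|Y(t,\tilde x)|\le y_{6d+8}\sqrt{v(\tilde x)}\qquad\text{for all }t\in\ell\mathbb Z\text{ and all }\tilde x.
\tag{4.6}
$$

Next take $\theta=-20$ and any integer $t\in[N/(4d),N/d]$. The variables $Y(t-3iw,\tilde x)$, for $1\le i\le\sqrt N(\log N)^{-7}$, use disjoint sets of records and are independent. By (4.5), the probability that none of the $\pm Y(t-3iw,\tilde x)$ reaches $y_{-20}\sqrt{v(\tilde x)}$ is at most $\exp(-(\log N)^{5/2}/C)$. Hence

$$
\max_i\ \pm Y(t-3iw,\tilde x)\ge y_{-20}\sqrt{v(\tilde x)}\qquad\text{for all such }t\text{ and all }\tilde x.
\tag{4.7}
$$

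Both statements hold for all $\tilde x$ at once, so we may choose $\tilde x$ at random. Let it be $\tilde K(n)$ rounded toward zero to $(\ell\mathbb Z)^d$. By Lemma 4.1(ii) and (4.4),

$$
Q(k)=Y(t,\tilde x)+o(N^{1/4})\qquad\text{whenever }k\in\mathcal W(n)\text{ and }t=k/d+O(\ell).
$$

Moreover, for fixed $\theta$,

$$
\big|y_\theta\sqrt{v(\tilde x)}-\sqrt{V(n)\log n}\big|\le C\sqrt{\ell\log N}+C\sqrt w\,\frac{\log_2N}{\sqrt{\log N}}=o(N^{1/4}).
$$

So (4.6) gives the upper bound. The lower bound follows from (4.7) with $t=\lfloor m\rfloor$, since the epochs $d(t-3iw)$ lie in $\mathcal W(n)$. $\square$

The next lemma is what allows the integral test to hold under (M) alone.

**LEMMA 4.3.** *Let $\varepsilon>0$. If $\delta$ is small enough, then at each epoch $N/4<n\le N$, either $|Q(n)|\le\varepsilon a_N$ or $|e(n)|\le CN^{1/4-\delta}$.*

PROOF. For integers $0\le s\le N/w$, let $B_s=((s-1)w,(s+2)w]\cap[1,N]$. Define

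$$
\Xi_s=\sum_JN^{1-r}\sum|h_J''|,
$$

where the inner sum runs over the $J$-tuples of records with indices in $[1,N]$, at least one of which lies in $B_s$. Let $O_s$ be the sum over $j$ of the largest absolute value of $\sum_ih_j'(L_j(i))$ over subintervals of $B_s$.

If $sw\le m<(s+1)w$, every record read by just one of the two policies at epoch $n$ has its index in $B_s$. Therefore $|e(n)|\le C\Xi_s$ and $|Q(n)|\le O_s$. By (4.2), $\mathbb E\Xi_s=O(wN^{-3/4+4\delta})$.

Fix one tuple in the sum defining $\Xi_s$. Let $O_s^-$ be $O_s$ with the terms belonging to the records of that tuple replaced by zero. Then $O_s^-$ is independent of the tuple, and $O_s\le O_s^-+dN^{1/4-\delta}$. Since $a_N^2\asymp w\log N$ and $N^{1/4-\delta}a_N=o(w)$, the maximal form of Bernstein's inequality gives

$$
\Pr(O_s^->\varepsilon a_N/2)\le CN^{-c_0\varepsilon^2},
$$

where $c_0>0$ does not depend on $\delta$. Summing over tuples, we get $\mathbb E[\Xi_s;\,O_s>\varepsilon a_N]\le CN^{-c_0\varepsilon^2}\,\mathbb E\Xi_s$. By Markov's inequality,

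$$
\sum_s\Pr\big(\Xi_s>N^{1/4-\delta},\ O_s>\varepsilon a_N\big)\le CN^{5\delta-c_0\varepsilon^2}.
$$

This is summable over $N$ when $5\delta<c_0\varepsilon^2$. $\square$

PROOF OF THEOREM 4.2. Let $N/2<n\le N$ and $k\in\mathcal W(n)$. Since $k/n=1+O((\log N)^{-5})$, Lemma 4.1(i) gives

$$
D(k)=m^{d-1}\big(Q(k)+e(k)+o(N^{1/4})\big),\qquad m=n/d.
$$

The first assertion follows from Lemma 4.2 and $e(k)=o(a_N)$.

Now let $\mathcal E(n)\ge\varepsilon b_n$, and choose $\delta$ as in Lemma 4.3. Then $\sqrt{V(n)\log n}\ge2\varepsilon a_n\ge\frac32\varepsilon a_N$. So any $k\in\mathcal W(n)$ that maximizes $\pm Q$ or $\pm(Q+e)$ has $|Q(k)|>\varepsilon a_N$. At such $k$, Lemma 4.3 gives $e(k)=o(N^{1/4})$. The two maxima therefore differ by $o(N^{1/4})$, and Lemma 4.2 completes the proof. $\square$

PROOF OF THEOREM 4.1(i). We may assume that $\psi_n\ge\frac12\log_2n$. Indeed, suppose that this fails for infinitely many $n$. At those $n$, the partial sums of the series are at least a constant times $(\log n)^{1/2}$, both for $\psi_n$ and for $\max(\psi_n,\frac12\log_2n)$. Both series then diverge, and it suffices to treat the larger sequence.

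For $\tilde\eta\in\{-1,1\}^d$, put

$$
S_{\tilde\eta}(k)=\mu\sum_j\eta_j\sigma_j^2\kappa_j(k)=\sum_l\Big(\frac1d\sum_j\eta_j\sigma_j^2-\eta_l\sigma_l^2\Big)U_l(k).
$$

These are centered random walks with finite third moments, and the largest of their step variances is $\rho^2$. By Lemma 4.1(ii), $\mu V(n)=\max_{\tilde\eta}S_{\tilde\eta}(\lfloor m\rfloor)+O(n^{1/3})$. Thus

$$
z_n:=\frac{\mu^2V(n)^2}{2\rho^2m}=\max_{\tilde\eta}\frac{S_{\tilde\eta}(\lfloor m\rfloor)^2}{2\rho^2\lfloor m\rfloor}+o(1)=O(\log_2n),
$$

and the definition of $c$ gives

$$
\mathcal E(n)=c\,n^{d-3/4}(\log n)^{1/2}z_n^{1/4}.
$$

Apply Lemma A.3 with the sequences $\psi_{dk}\mp2$, whose series converge or diverge together with the given one. Almost surely, $z_n\le\psi_n-1$ eventually in the convergent case, and $z_n\ge\psi_n+1$ infinitely often in the divergent case.

Let $g_n=c\,n^{d-3/4}(\log n)^{1/2}\psi_n^{1/4}$. This sequence is nondecreasing, and $g_n\ge2^{-1/4}cb_n$. If $|z_n-\psi_n|\ge1$, then

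$$
\frac{|\mathcal E(n)-g_n|}{n^{d-3/4}}\ge\frac c4(\log n)^{1/2}(z_n+1)^{-3/4}\longrightarrow\infty .
\tag{4.8}
$$

We now use Theorem 4.2 with $\varepsilon=c/2$.

In the convergent case, consider a large $n$. If $\mathcal E(n)<cb_n/2$, then $|D(n)|\le(c/2+o(1))b_n<g_n$. Otherwise $|D(n)|\le\mathcal E(n)+o(n^{d-3/4})<g_n$, by (4.8).

In the divergent case, consider a large $n$ with $z_n\ge\psi_n+1$. Then $\mathcal E(n)\ge g_n\ge cb_n/2$. By (4.8), some $k\in\mathcal W(n)$ has $\pm D(k)>g_n\ge g_k$. $\square$

**4.3. Necessity of the moment condition.** We now assume only that $0<\mu<\infty$ and $\sigma>0$. Call a record *synchronous* if both policies read it at the same epoch.

**LEMMA 4.4.** *Almost surely, the synchronous records of each source $j$ have density zero.*

PROOF. Call $\Gamma_l[i-1]$ the *level* of record $i$ of source $l$. Greedy reads records in nondecreasing order of level. Put

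$$
\zeta_l(s)=\#\{k\ge0:\Gamma_l[k]\le s\},\qquad \zeta(s)=\sum_l\zeta_l(s),\qquad Z(s)=\zeta(s)-d\zeta_j(s).
$$

At epoch $\zeta(s)$, greedy has read exactly the records of level at most $s$. For integers $s\ge0$, let $\omega_s=\zeta(s)-\zeta(s-1)$.

Suppose that record $i$ of source $j$ is synchronous, has level in $(s-1,s]$, and is read at epoch $n$. Then $|n-di|<d$, while $|\zeta(s)-n|\le\omega_s$ and $|\zeta_j(s)-i|\le\omega_s$. Hence $|Z(s)|\le3d\omega_s$. For any $B>0$, the number of synchronous records of source $j$ with level at most an integer $T$ is therefore at most

$$
B\,\#\{s\le T:|Z(s)|\le3dB\}+B^{-1}\sum_{s\le T}\omega_s^2 .
$$

Given the first $\zeta_l(s-1)$ records of source $l$, the increment $\zeta_l(s)-\zeta_l(s-1)$ is stochastically dominated by $\zeta_l(1)$, which has all moments. The martingale strong law gives $\sum_{s\le T}\omega_s^2=O(T)$. Since the level of record $i$ is asymptotic to $\mu i$, it remains to show that $\{s:|Z(s)|\le B\}$ has density zero for each $B$.

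Choose $l$ with $\sigma_l>0$, and write $X=X_l(1)$. We claim that

$$
\pi(y):=\sup_{t\ge y}\ \sup_k\ \Pr(\zeta_l(t)=k)\longrightarrow0\qquad(y\to\infty).
$$

Indeed, $\Pr(\zeta_l(t)=k)=\Pr(t-X_l(k)<\Gamma_l[k-1]\le t)$. This tends to zero as $k\to\infty$, uniformly in $t$, by Lemma A.4 and dominated convergence. For fixed $k$, it tends to zero as $t\to\infty$.

Let $\mathcal K_s$ be generated by the other sources and the first $\zeta_l(s)$ records of source $l$. Let $o_s=\Gamma_l[\zeta_l(s)]-s$, and fix an integer $q\ge1$. Given $\mathcal K_s$, the variable $Z(s+q)$ is a constant plus a nonzero integer multiple of $\zeta_l(s+q)-\zeta_l(s)$. This increment has the law of $\zeta_l(t)$ with $t=q-o_s$. Thus

$$
\Pr\big(|Z(s+q)|\le B\mid\mathcal K_s\big)\le(2B+1)\pi(q/2)+1\{o_s>q/2\}.
$$

An integer $s$ with $o_s>q/2$ lies in an interval $[\Gamma_l[k-1],\Gamma_l[k])$ of length greater than $q/2$. By the strong law, such integers have upper density at most $\mu^{-1}\mathbb E[X+1;X>q/2]$. Apply the martingale strong law along each residue class modulo $q$. It shows that $\{s:|Z(s)|\le B\}$ has upper density at most

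$$
(2B+1)\pi(q/2)+\mu^{-1}\mathbb E[X+1;X>q/2].
$$

This tends to zero as $q\to\infty$. $\square$

A *slice* of the index cube $[1,N]^d$ is obtained by fixing one coordinate. Let $s_N(t)$ be the probability that the scores in some slice sum to more than $tb_N$.

**LEMMA 4.5.** *If $\sup_n|D(n)|/b_n<\infty$ with positive probability, then $\sum_Ns_N(t)<\infty$ for some $t$.*

PROOF. Choose $t_0$ so that $\Omega_0=\{\sup_n|D(n)|/b_n\le t_0\}$ has positive probability. Fix $j$. Let $\mathcal H_i$ be generated by $\mathcal F_0$, the other sources and $L_j(1),\dots,L_j(i)$. Let $\tau_i\le di$ be the first epoch at which either policy reads record $i$ of source $j$. Call $i$ *good* if:

(a) only one policy reads that record at epoch $\tau_i$;

(b) that policy has already read at least $i/2$ records from each other source;

(c) the other policy gains at most $b_i$ at epoch $\tau_i$.

The event that $i$ is good belongs to $\mathcal H_{i-1}$.

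Almost surely, the good indices have density one. For (a) this is Lemma 4.4. Condition (b) holds eventually, since $R_l(n)/n\to1/d$ for both policies. For (c), the $\tau_i$ are distinct, so the gains in question sum, over $i\le N$, to at most $2\Sigma(dN,\dots,dN)$. By Markov's inequality and the Borel–Cantelli lemma, this is $O(N^{d+1/8})$. Hence only $O(N^{7/8})$ indices in $(N/2,N]$ satisfy (a) and violate (c).

For $4N<i\le8N$, let $\Lambda_i$ be the total score of the tuples whose $j$th index is $i$ and whose other indices lie in $(N,2N]$. If $i$ is good, then on $\Omega_0$,

$$
\Lambda_i\le|D(\tau_i)|+|D(\tau_i-1)|+b_i\le tb_N
$$

for a deterministic $t$. The probability $p_N=\Pr(\Lambda_i>tb_N\mid\mathcal H_{i-1})$ is the same for all $i\in(4N,8N]$. It depends only on the records of the other sources with indices in $(N,2N]$.

On $\Omega_0$, none of the events $\{i\text{ good},\ \Lambda_i>tb_N\}\in\mathcal H_i$ occurs. By Lemma A.5 and the density of the good indices, $\sum_NNp_N<\infty$ almost surely on $\Omega_0$. The $p_N$ are independent, so the three series theorem gives $\sum_N\mathbb E\min(1,Np_N)<\infty$. The $N$th term bounds the probability that some slice in direction $j$ has sum greater than $tb_N$. Summing over $j$ finishes the proof. $\square$

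**LEMMA 4.6.** *If $\sum_Ns_N(t)<\infty$ for some $t$, then* (M) *holds.*

PROOF. Replace $\phi$ by $\phi\wedge\lambda$, but keep $s_N=s_N(t)$ as defined for the original score. Then the numbers $\Theta_J=\mathbb E\,\nu_r(\phi_J)^r$ are finite. By monotone convergence, it suffices to bound them independently of $\lambda$. No constant below depends on $\lambda$.

Put $\chi=\phi/b_N$, and for each $I$ put

$$
\chi_I=\phi_I/\beta_{|I|}(N)=N^{d-|I|}\,\mathbb E[\chi\mid L_I],
$$

where $L_I$ denotes the labels with coordinates in $I$. By (2.3), for $T\ge1$,

$$
\sum_NN^{|I|}\,\mathbb E[\chi_I;\chi_I>T]\le CT^{-1/(2d)}\Theta_I .
\tag{4.9}
$$

Fix $J$. We bound $N^r\Pr(\chi_J>T_0+1)$, where $T_0=2t+2^{d+3}$, in three steps.

First, we remove the contribution of larger sets. Let $\chi^\circ=\chi\prod_{I\supsetneq J}1\{\chi_I\le1\}$ and $\chi_I^\circ=N^{d-|I|}\mathbb E[\chi^\circ\mid L_I]$. Then $\chi_I^\circ\le1$ for $I\supsetneq J$, and

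$$
N^r\Pr(\chi_J-\chi_J^\circ>1)\le N^d\,\mathbb E(\chi-\chi^\circ)\le\sum_{I\supsetneq J}N^{|I|}\,\mathbb E[\chi_I;\chi_I>1].
\tag{4.10}
$$

Second, call a $J$-tuple of records *heavy* if $\chi_J^\circ>T_0$. Condition on the sources in $J$, and sum $\chi^\circ$ over the $N^{d-r}$ completions of a given $J$-tuple in the cube. The sum has conditional mean $\chi_J^\circ$. Pairs of completions that agree exactly on $I\supsetneq J$ contribute to its conditional variance at most

$$
N^{|I|-r}\,\mathbb E[(\chi_I^\circ)^2\mid L_J]\le N^{|I|-r}\,\mathbb E[\chi_I^\circ\mid L_J]=\chi_J^\circ .
$$

So the variance is at most $2^d\chi_J^\circ$. For a heavy tuple, Chebyshev's inequality shows that the sum exceeds $t$ with conditional probability at least $1/2$. The completions all lie in one slice. Hence

$$
\Pr\big(\text{some }J\text{-tuple in }[1,N]^J\text{ is heavy}\big)\le2s_N .
\tag{4.11}
$$

Third, we convert (4.11) into a bound on the expected number of heavy tuples. Let $T\ge1$. Let $\mathcal N$ count the heavy tuples in $[1,N]^J$ that satisfy $\chi_I\le T$ for all $I\subsetneq J$. A heavy tuple has $\chi_J>1$, so

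$$
N^{r-|I|}\Pr(\text{heavy}\mid L_I)\le\chi_I\qquad(I\subsetneq J).
\tag{4.12}
$$

Grouping pairs of tuples by the coordinates on which they agree, we obtain $\mathbb E\mathcal N^2\le(\mathbb E\mathcal N)^2+2^dT\,\mathbb E\mathcal N$. Thus $\Pr(\mathcal N>0)\ge\mathbb E\mathcal N/(\mathbb E\mathcal N+2^dT)$. With (4.11), this gives $\mathbb E\mathcal N\le2^{d+2}Ts_N$ as soon as $s_N\le1/4$. The heavy tuples not counted by $\mathcal N$ are controlled by (4.12), and so

$$
N^r\Pr(\text{heavy})\le2^{d+2}Ts_N+\sum_{I\subsetneq J}N^{|I|}\,\mathbb E[\chi_I;\chi_I>T].
\tag{4.13}
$$

If $\chi_J>T_0+1$, then either the tuple is heavy or $\chi_J-\chi_J^\circ>1$. Sum (4.10) and (4.13) over $N$, bounding trivially the finitely many terms with $s_N>1/4$. By (2.5) and (4.9),

$$
\Theta_J\le C_T+CT^{-1/(2d)}\sum_I\Theta_I+C\sum_{I\supsetneq J}\Theta_I,
$$

where $C$ does not depend on $T$. Downward induction on $|J|$ removes the last sum and gives

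$$
\sum_J\Theta_J\le C_T'+C'T^{-1/(2d)}\sum_J\Theta_J .
$$

Choose $T$ so that $C'T^{-1/(2d)}\le1/2$. Then $\sum_J\Theta_J\le2C_T'$ for every $\lambda$. $\square$

PROOF OF THEOREM 4.1(ii). If $\limsup_n|D(n)|/b_n$ is finite with positive probability, then (M) holds by Lemmas 4.5 and 4.6. $\square$

PROOF OF COROLLARY 4.1. If (M) fails, apply Theorem 4.1(ii). If (M) holds, Theorem 4.1(i) with $\psi_n=(1\pm\varepsilon)\log_2n$ shows that $D(n)/b_n$ has upper limit $c$ and lower limit $-c$. Since $Q(n)-Q(n-1)=O(N^{1/4-\delta})$, Lemma 4.1(i) gives $D(n)-D(n-1)=o(b_n)$. So every point of $[-c,c]$ is a limit point. $\square$

## APPENDIX

The first lemma is Cairoli's inequality [2], which follows by applying Doob's inequality in each coordinate.

**LEMMA A.1.** *Let $h$ be a square integrable function of the labels in $J$, with $E_jh=0$ for all $j\in J$. Its sums $U(\tilde k)$ over boxes satisfy $\mathbb E\max_{\tilde k\le n}U(\tilde k)^2\le4^rn^r\,\mathbb Eh^2$.*

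The second is a consequence of Feller's extension [6] of Cramér's theorem.

**LEMMA A.2.** *Let $S$ be a sum of independent centered variables, with $\operatorname{Var}S=v>0$ and each summand bounded by $\lambda\sqrt v$. Then $\Pr(S>y\sqrt v)/(1-\Phi(y))\to1$ uniformly as $\lambda y^3\to0$ with $y\ge1$, where $\Phi$ is the standard normal distribution function.*

The third is a special case of Feller's form [7] of the Kolmogorov–Erdős test; see also [1].

**LEMMA A.3.** *Let $S(k)$ be a centered random walk whose steps have variance $\rho^2>0$ and a finite third moment. If $\psi_k$ is positive and increases to infinity, then $\Pr(S(k)>\rho\sqrt{2k\psi_k}\text{ i.o.})$ is $0$ or $1$ according as $\sum_kk^{-1}\psi_k^{1/2}e^{-\psi_k}$ converges or diverges.*

The fourth follows from the Kolmogorov–Rogozin inequality; see [14, Chapter 2].

**LEMMA A.4.** *If the steps of a random walk $S(k)$ are not almost surely constant, then $\sup_y\Pr(y\le S(k)\le y+x)\to0$ as $k\to\infty$, for each $x\ge0$.*

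The last is Lévy's conditional Borel–Cantelli lemma, which appears as Lemma A.3 in [15].

**LEMMA A.5.** *If $\{\mathcal H_i\}$ is a filtration and $B_i\in\mathcal H_i$, then, up to a null set, $\{B_i\text{ i.o.}\}=\{\sum_i\Pr(B_i\mid\mathcal H_{i-1})=\infty\}$.*
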